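\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]

\begin{document}
\title{Connectivity keeping double stars and caterpillars in $k$-connected triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a tree with bipartition $(X,Y)$. Wei recently proved the conjecture of Luo, Tian and Wu that every $k$-connected bipartite graph with minimum degree at least $k+\max\{|X|,|Y|\}$ contains a copy of $T$ whose deletion leaves a $k$-connected graph. Chu, Fujita, Park and Ryu asked whether the same is true for triangle-free graphs.

We show that the answer is negative for every $k\geq 1$, even if an arbitrary constant is added to the bound. We also show that for double stars of order $m$ and suitable $k$, minimum degree $k+m-10m^{7/8}$ is not enough. Hence the bound $k+m-1$ of Liu and Ning is asymptotically tight even for trees with $|X|=|Y|$.

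In the positive direction, we prove that minimum degree $k+\max\{\alpha(T),m-\lceil n/2\rceil\}$ suffices for every caterpillar $T$ of order $m$ whose longest path has order $n$. This gives the optimal bound $k+\max\{|X|,|Y|\}$ whenever all vertices of degree at least three lie in the same class, and it contains the theorem of Ma, Liu, Zhang and Hong on pendant extensions of paths.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and undefined terms follow \cite{Bondy}. We write $\kappa(G)$, $\delta(G)$ and $\alpha(G)$ for the connectivity, minimum degree and independence number of $G$. A {\it copy} of a tree $T$ is a subgraph isomorphic to $T$, not necessarily induced. A copy $T'$ in a $k$-connected graph $G$ is {\it connectivity keeping} if $\kappa(G-V(T'))\geq k$.

The subject goes back to Chartrand, Kaugars and Lick \cite{CKL}, who showed that minimum degree $\lfloor 3k/2\rfloor$ forces a connectivity keeping vertex. Answering a conjecture of Fujita and Kawarabayashi \cite{FK}, Mader \cite{Mader} showed that $\lfloor 3k/2\rfloor+m-1$ forces a connectivity keeping path of order $m$, and he conjectured the same for every tree of order $m$. The case $k=1$ is due to Diwan and Tholiya \cite{DT}, and Liu and Ning \cite{LN} have now proved the whole conjecture.

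For bipartite graphs, Luo, Tian and Wu \cite{LTW} conjectured a smaller bound, which has also just been established.

\begin{theorem}[\upshape Wei \cite{Wei}]\label{wei}
Let $T$ be a tree with bipartition $(X,Y)$. Every $k$-connected bipartite graph $G$ with $\delta(G)\geq k+\max\{|X|,|Y|\}$ contains a connectivity keeping copy of $T$.
\end{theorem}

Balanced complete bipartite graphs show that this bound cannot be lowered. The following question is repeated in both \cite{LN} and \cite{Wei}.

\begin{question}[\upshape Chu, Fujita, Park and Ryu {\cite[Question 4.1]{CFPR}}]\label{Q}
Let $T$ be a tree with bipartition $(X,Y)$. Does every $k$-connected triangle-free graph $G$ with $\delta(G)\geq k+\max\{|X|,|Y|\}$ contain a connectivity keeping copy of $T$?
\end{question}

Fujita \cite{Fujita} gave a positive answer for paths of odd order. Ma, Liu, Zhang and Hong extended this as follows.

\begin{theorem}[\upshape Ma, Liu, Zhang and Hong \cite{MLZH}]\label{ma}
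The answer to Question \ref{Q} is positive if $T$ is a path or is obtained from a path by adding one pendant vertex. If $\kappa(G)=k$, then the copy can be found in any prescribed end of $G$.
\end{theorem}

For an arbitrary tree of order $m$, minimum degree $2k+3m-4$ was shown to suffice in \cite{CFPR}. The best known bound is the following one, which answers Question \ref{Q} for stars.

\begin{theorem}[\upshape Liu and Ning \cite{LN}]\label{ln}
Let $k,m\geq 2$ and let $T$ be a tree of order $m$. Every $k$-connected triangle-free graph $G$ with $\delta(G)\geq k+m-1$ contains a connectivity keeping copy of $T$.
\end{theorem}

Our first result answers Question \ref{Q} in the negative. A {\it double star} is a tree with exactly two vertices that are not leaves; these are its {\it centers}. Let $D_t$ be the double star whose centers both have degree $t$. Both classes of $D_t$ have size $t$.

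\begin{theorem}\label{everyk}
For every positive integer $g$, there are an integer $t=2^{O(g)}$ and a $g$-connected $(t+g)$-regular triangle-free graph $G$ such that $G-V(T')$ is disconnected for every copy $T'$ of $D_t$ in $G$.
\end{theorem}

Taking $g=k+c$, we see that for every $k\geq 1$ and every constant $c\geq 0$, minimum degree $k+\max\{|X|,|Y|\}+c$ is not sufficient. When $k$ is allowed to grow with the tree, the failure is asymptotically as large as Theorem \ref{ln} permits.

\begin{theorem}\label{linear}
For every integer $m\geq 10^8$, there are a positive integer $k\leq m^{9/8}$ and a $k$-connected triangle-free graph $G$ with
\[
\delta(G)>k+m-10m^{7/8}
\]
that contains no connectivity keeping double star of order $m$.
\end{theorem}

Since $m\leq 2\max\{|X|,|Y|\}$, Theorem \ref{ln} shows that minimum degree $k+2\max\{|X|,|Y|\}$ suffices. Theorem \ref{linear}, applied to $D_{m/2}$, shows that the coefficient $2$ cannot be replaced by any smaller constant.

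Both constructions exploit the fact that, in a triangle-free graph, one vertex may be adjacent to leaves from both classes of a tree. Thus it may lose up to $\alpha(T)$ neighbors, rather than $\max\{|X|,|Y|\}$. The independence number also appears in our positive result. A {\it caterpillar} is a tree in which every vertex outside a longest path is a leaf. For a caterpillar $T$ of order $m$ whose longest path has order $n$, put
\[
\beta(T)=\max\left\{\alpha(T),\,m-\left\lceil \frac n2\right\rceil\right\}.
\]

\begin{theorem}\label{cat}
Let $k$ be a positive integer and let $T$ be a caterpillar. Every $k$-connected triangle-free graph $G$ with $\delta(G)\geq k+\beta(T)$ contains a connectivity keeping copy of $T$. If $\kappa(G)=k$, then the copy can be found in any prescribed fragment of $G$.
\end{theorem}

A longest path contains a matching of size $\lfloor n/2\rfloor$, so $\beta(T)\leq m-\lfloor n/2\rfloor$. Hence Theorem \ref{cat} improves Theorem \ref{ln} for every caterpillar with $n\geq 4$. For double stars it gives $k+m-2$, which is asymptotically tight by Theorem \ref{linear}. For the following class it is exactly tight.

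\begin{corollary}\label{oneside}
The answer to Question \ref{Q} is positive for every caterpillar whose vertices of degree at least three all lie in the same class of its bipartition. If $\kappa(G)=k$, then the copy can be found in any prescribed fragment of $G$.
\end{corollary}

Theorem \ref{ma} is the special case in which there is at most one such vertex and it has degree three. By Theorem \ref{everyk}, the conclusion can fail as soon as each class contains one vertex of degree at least three.

We do not determine the optimal bound for every pair $(k,T)$. In particular, we leave open whether $k+\alpha(T)$ suffices for all trees, and whether Question \ref{Q} has a positive answer when $T$ is fixed and $k$ is sufficiently large.

Section \ref{prelim} collects notation and lemmas. Theorems \ref{everyk} and \ref{linear} are proved in Sections \ref{secA} and \ref{secB}. Section \ref{secC} contains the proofs of Theorem \ref{cat} and Corollary \ref{oneside}.

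\section{Preliminaries}\label{prelim}

For $A\subseteq V(G)$, let $N_G(A)$ be the set of vertices outside $A$ with a neighbor in $A$. A {\it fragment} of a graph $G$ with $\kappa(G)=k$ is a nonempty set $F$ with $|N_G(F)|=k$ such that $\bar F=V(G)\setminus(F\cup N_G(F))$ is nonempty. An {\it end} is an inclusion-minimal fragment. A {\it separation} of $G$ is a partition $(A,Q,B)$ of $V(G)$, possibly with empty parts, such that no edge joins $A$ to $B$. We often use the fact that adjacent vertices of a triangle-free graph have disjoint neighborhoods.

The {\it $s$-blow-up} of a graph $\Gamma$ is obtained by replacing each vertex $x$ by an independent set $V_x$ of size $s$, and joining $V_x$ completely to $V_y$ whenever $xy\in E(\Gamma)$. For $I\subseteq V(\Gamma)$, write $V_I=\bigcup_{x\in I}V_x$. If $\Gamma$ is connected and has an edge, then its $s$-blow-up is $s$-connected, because deleting fewer than $s$ vertices leaves a vertex in each $V_x$.

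We shall blow up two classical families of graphs.

\begin{lemma}\label{base}
Let $q$ be a power of $2$.
\begin{enumerate}[label=(\arabic*)]
\item There is a connected $(q+1)$-regular bipartite graph of girth $6$ with $q^2+q+1$ vertices in each class.
\item There is a connected vertex-transitive $(q+1)$-regular graph of girth $8$ and order $2(q+1)(q^2+1)$.
\end{enumerate}
\end{lemma}

These are the incidence graphs of the projective plane of order $q$ and of the symplectic generalized quadrangle $W(q)$. The latter graph is vertex-transitive because the automorphism group of $W(q)$ is transitive on points and $W(q)$ is self-dual for even $q$; see \cite[Chapter 3]{PT}.

\begin{lemma}\label{girth}
Let $x,y$ be distinct vertices of a graph $\Gamma$.
\begin{enumerate}[label=(\arabic*)]
\item If $\Gamma$ has girth at least $5$ and $xy\in E(\Gamma)$, then $(N_\Gamma(x)\cup N_\Gamma(y))\setminus\{x,y\}$ is independent.
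\item If $\Gamma$ has girth at least $7$, then $N_\Gamma(x)\cup N_\Gamma(y)$ can be made independent by removing at most two vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge inside the set in (1) would lie on a cycle of length $3$ or $4$. For (2), by (1) we may assume that $xy\notin E(\Gamma)$. Then each edge inside $N_\Gamma(x)\cup N_\Gamma(y)$ is the middle edge of an $x$--$y$ path of length $3$. Two such paths would yield a cycle of length at most $6$, so there is at most one such edge.
\end{proof}

\begin{lemma}\label{greedy}
Let $T_0$ be a subtree of a tree $T$, and let $\varphi$ be an embedding of $T_0$ in a triangle-free graph $G$.
\begin{enumerate}[label=(\arabic*)]
\item Every vertex of $G$ has at most $\alpha(T)$ neighbors in $\varphi(V(T_0))$.
\item If $x\in V(T)\setminus V(T_0)$ is adjacent to $p\in V(T_0)$ and $d_G(\varphi(p))\geq\alpha(T)$, then $\varphi$ extends to $x$.
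\end{enumerate}
In particular, if $\delta(G)\geq\alpha(T)$, then $G$ contains a copy of $T$.
\end{lemma}
\begin{proof}
For $v\in V(G)$, the set $I_v=\varphi^{-1}(N_G(v))$ is independent in $T$. This proves (1). In (2), the only neighbor of $x$ in $T_0$ is $p$, and $p\notin I_{\varphi(p)}$. So $I_{\varphi(p)}\cup\{x\}$ is independent as well. Thus $|I_{\varphi(p)}|<\alpha(T)$, and $\varphi(p)$ has an unused neighbor.
\end{proof}

Let $S,F\subseteq V(G)$ be disjoint. We say that $S$ is {\it well-linked through $F$} if every separation $(A,Q,B)$ of $G[F\cup S]$ satisfies
\[
|Q\cap F|\geq\min\{|A\cap S|,|B\cap S|\}.
\]
The next lemma is Wei's version of an exchange lemma of Liu and Ning \cite{LN}. It is used only in Section \ref{secC}.

\begin{lemma}[\upshape Wei {\cite[Lemma 2.1]{Wei}}]\label{exchange}
Let $G$ be triangle-free, and let $S$ be a set of $k\geq1$ vertices that is well-linked through $F$. Suppose that $G[F]$ has an edge, that every vertex of $F$ has degree at least $k$ in $G[F\cup S]$, and that no two adjacent vertices of $F$ both have degree exactly $k$ in $G[F\cup S]$. Then there is a set $Z\subsetneq F$ such that $S$ is well-linked through $Z$ and every vertex of $F\setminus Z$ has at most $k$ neighbors in $Z\cup S$.
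\end{lemma}

\section{Proof of Theorem \ref{everyk}}\label{secA}

We add vertices to a blow-up so that every copy of $D_t$ isolates one of them. Their neighborhoods are chosen so that this also holds for copies centered at an added vertex.

\begin{proof}[Proof of Theorem \ref{everyk}]
By Lemma \ref{base} (2), there is a connected vertex-transitive $\Delta$-regular graph $\Gamma$ of girth $8$ and order $O(g^3)$, where $4g+5\leq\Delta\leq 8g+8$. Let $\mathcal I$ be the family of all independent sets $I$ of $\Gamma$ such that
\[
|I|=\Delta+1\quad\text{and}\quad I\subseteq N_\Gamma(x)\cup N_\Gamma(y)\ \text{ for some }x,y\in V(\Gamma).
\]
This family is nonempty by Lemma \ref{girth} (1), and it is invariant under the automorphisms of $\Gamma$. Hence every vertex of $\Gamma$ belongs to the same number $\rho\geq1$ of members of $\mathcal I$.

Put $s=g\rho$. Take the $s$-blow-up of $\Gamma$ and, for every $I\in\mathcal I$, add $g$ new vertices, each with neighborhood $V_I$. Call the resulting graph $G$.

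The blow-up is triangle-free and each $V_I$ is independent, so $G$ is triangle-free. A vertex of the blow-up has degree $\Delta s+g\rho=(\Delta+1)s$, and an added vertex also has degree $(\Delta+1)s$. The blow-up is $g$-connected and each added vertex has at least $g$ neighbors in it, so $G$ is $g$-connected. Put
\[
t=(\Delta+1)s-g.
\]
Then $G$ is $(t+g)$-regular. Since $\rho\leq|\mathcal I|\leq|V(\Gamma)|^2\,4^\Delta$, we have $t=2^{O(g)}$.

Let $T'$ be a copy of $D_t$ with centers $u$ and $v$. The sets $N_G(u)$ and $N_G(v)$ are disjoint, each has size $t+g$, and their union contains $V(T')$. Therefore
\begin{equation}\label{missed}
|(N_G(u)\cup N_G(v))\setminus V(T')|=2g.
\end{equation}
No two added vertices are adjacent, so we may assume that $v\in V_y$ for some $y\in V(\Gamma)$. Put $K=N_\Gamma(y)$, so that $V_K\subseteq N_G(v)$.

\begin{claim}\label{J}
There are $x\in V(\Gamma)$ and $J\subseteq N_\Gamma(x)$ with $|J|\geq(\Delta+1)/2$ and $V_J\subseteq N_G(u)$.
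\end{claim}
\begin{proof}
If $u\in V_x$ for some $x$, take $J=N_\Gamma(x)$. Otherwise $N_G(u)=V_I$ for some $I\in\mathcal I$. As $I$ is covered by two neighborhoods, one of them, say $N_\Gamma(x)$, contains at least half of $I$. Take $J=I\cap N_\Gamma(x)$.
\end{proof}

Since $u$ and $v$ have no common neighbor, $J\cap K=\emptyset$. In particular, $x\neq y$. By Lemma \ref{girth} (2), we can make $J\cup K$ independent by removing at most two vertices. Remove also every vertex $w$ with $V_w\not\subseteq V(T')$. By \eqref{missed}, there are at most $2g$ such vertices in $J\cup K$. The number of remaining vertices is at least
\[
\frac{\Delta+1}{2}+\Delta-2-2g\geq\Delta+1.
\]
So there is a set $I'\in\mathcal I$ with $I'\subseteq J\cup K$ and $V_{I'}\subseteq V(T')$. Let $z$ be an added vertex with $N_G(z)=V_{I'}$.

As $|J|,|K|\leq\Delta$, the set $I'$ meets both $J$ and $K$. Thus $z$ has a common neighbor with $u$ and a common neighbor with $v$, so it is adjacent to neither of them. It follows that $z\notin V(T')$, and hence $z$ is an isolated vertex of $G-V(T')$. By \eqref{missed}, this graph has other vertices, so it is disconnected.
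\end{proof}

\section{Proof of Theorem \ref{linear}}\label{secB}

We again add vertices to a blow-up. This time we place them in $k$-cutsets, so that a connectivity keeping tree cannot use them. Gluing copies of a graph along a cutset in order to confine the tree is a device also used in \cite[Section 4]{Wei}.

\begin{proof}[Proof of Theorem \ref{linear}]
Let $p$ be the largest power of $2$ with $5p^8\leq m$. Then $p\geq8$ and $4/p<10m^{-1/8}$. Put
\[
q=p^2,\qquad r=p(q+1)(q^2+q+1),\qquad s=\left\lfloor\frac{m}{2p+8}\right\rfloor.
\]
Since $r\leq\frac54p^7$ and $2p+8\leq4p$, we have $s\geq r\geq 2p+8$. Hence
\begin{equation}\label{ms}
(2p+8)s\leq m<(2p+9)s.
\end{equation}
Define
\[
\sigma=(q-2p-1)s,\qquad k=2\sigma+r,\qquad d=(2q-2p)s.
\]
Then
\begin{equation}\label{dk}
d-k=(2p+2)s-r\geq(2p+1)s>m-8s>m-\frac{4m}{p}>m-10m^{7/8}.
\end{equation}
Moreover, $k\leq d\leq 2p^2s\leq pm\leq m^{9/8}$.

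Let $\Gamma$ be the graph from Lemma \ref{base} (1). For each edge $xy$ of $\Gamma$, the set
\[
J_{xy}=(N_\Gamma(x)\cup N_\Gamma(y))\setminus\{x,y\}
\]
has size $2q$ and is independent by Lemma \ref{girth} (1). Partition it into $p$ sets $J_{xy}^1,\dots,J_{xy}^p$, each of size $2p$.

Let $F$ be the vertex set of the $s$-blow-up of $\Gamma$, and let $F_1,F_2$ be its two classes. Add the following vertices.
\begin{itemize}
\item For $i=1,2$, add a set $S_i$ of $\sigma$ vertices, each with neighborhood $F_i$. Put $S=S_1\cup S_2$.
\item For each edge $xy$ of $\Gamma$ and each $j\in\{1,\dots,p\}$, add a vertex $z_{xy}^j$ with neighborhood $V_{J_{xy}\setminus J_{xy}^j}$. Let $Z$ be the set of these $r$ vertices.
\end{itemize}
Call this graph $G_1$. Let $G_2$ be a second copy of $G_1$, on $F'\cup S\cup Z'$, which shares exactly the vertices of $S$ with $G_1$. Let $G$ be obtained from $G_1\cup G_2$ by joining each $z\in Z$ to its copy $z'\in Z'$.

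The two blow-ups are bipartite, and every vertex of $S\cup Z\cup Z'$ has an independent neighborhood. So $G$ is triangle-free. Every vertex of $F$ has exactly $(q+1)s+\sigma=d$ neighbors in $F\cup S$. Every vertex of $Z$ has degree $d+1$. Every vertex of $S$ has degree $2(q^2+q+1)s\geq d$. By symmetry, $\delta(G)\geq d$. In view of \eqref{dk}, it remains to prove the following two claims.

\begin{claim}\label{conn}
$G$ is $k$-connected.
\end{claim}
\begin{proof}
Let $W\subseteq V(G)$ with $|W|<k$. We first show that $G[F\cup S]-W$ is connected. Note that $|F_1|=|F_2|\geq d\geq k$. Hence $G[F_i\cup S_i]-W$ is connected whenever $S_i\not\subseteq W$.

Suppose that neither $S_1$ nor $S_2$ is contained in $W$. The regular bipartite graph $G[F]$ has a perfect matching, and one of its at least $k$ edges avoids $W$. This edge joins the two connected graphs $G[F_i\cup S_i]-W$.

Suppose that exactly one of them, say $S_1$, is contained in $W$. Every vertex of $F_1\setminus W$ has $d\geq k$ neighbors in $F_2\cup S_1$, and so has a neighbor in $F_2\setminus W$. Thus it is joined to the connected graph $G[F_2\cup S_2]-W$.

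Suppose finally that $S\subseteq W$. Then $|W\cap F|<r\leq s$, so $G[F]-W$ is connected.

Each vertex of $Z$ has at least $k$ neighbors in $F$. Therefore $G_1-W$ is connected, and by symmetry so is $G_2-W$. As $|W|<|S|+r$, the set $W$ misses either a vertex of $S$ or both ends of an edge $zz'$. Hence $G-W$ is connected.
\end{proof}

\begin{claim}\label{nokeep}
If $T'$ is a double star of order $m$ in $G$, then $\kappa(G-V(T'))<k$.
\end{claim}
\begin{proof}
The set $S$, together with one end of each edge $zz'$, is a set of $k$ vertices separating $F$ from $F'$. Every vertex of $S\cup Z\cup Z'$ belongs to such a set. By \eqref{ms}, $|F|=|F'|>m$. So if $T'$ meets $S\cup Z\cup Z'$, then fewer than $k$ vertices separate the nonempty sets $F\setminus V(T')$ and $F'\setminus V(T')$ in $G-V(T')$, and we are done.

Since $T'$ is connected, we may now assume that $V(T')\subseteq F$. Its centers lie in $V_x$ and $V_y$ for some edge $xy$ of $\Gamma$. All vertices of $T'$ outside $V_x\cup V_y$ lie in $V_{J_{xy}}$, and there are at least $m-2s$ of them. For some $j$, at most a fraction $1/p$ of them lie in $V_{J_{xy}^j}$. By \eqref{ms}, the number of neighbors of $z_{xy}^j$ in $T'$ is at least
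\[
\left(1-\frac1p\right)(m-2s)\geq\left(1-\frac1p\right)(2p+6)s\geq(2p+2)s.
\]
By \eqref{dk}, the degree of $z_{xy}^j$ in $G-V(T')$ is at most
\[
d+1-(2p+2)s=k+1-r<k.\qedhere
\]
\end{proof}

Claims \ref{conn} and \ref{nokeep} prove the theorem.
\end{proof}

\section{Proof of Theorem \ref{cat}}\label{secC}

We use the extremal argument of Liu and Ning \cite{LN}, in the form given by Wei \cite{Wei}. It reduces the problem to rebuilding a tree from a partial copy. The new ingredient is Lemma \ref{rebuild}, which takes the place of their embedding lemmas.

Throughout this section, $T$ is a caterpillar of order $m$, $P=v_1\cdots v_n$ is a longest path of $T$, and $\beta=\beta(T)$. Fix an ordering of $V(T)$ that lists the $m-n$ leaves outside $P$ first, followed by $v_1,\dots,v_n$.

\begin{lemma}\label{rebuild}
Let $W\neq V(T)$ be a possibly empty initial segment of this ordering, and let $\psi$ be an embedding of $T[W]$ in a triangle-free graph $L$. Suppose that $U=V(L)\setminus\psi(W)$ is nonempty and that $d_L(u)\geq\beta$ for all $u\in U$. Then $L$ contains a copy of $T$.
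\end{lemma}
\begin{proof}
Let $h$ be the largest index such that $v_h\in W$ and $\psi(v_h)$ has a neighbor in $U$, and let $h=0$ if there is none. Then $h\leq n-1$. Put $x_i=\psi(v_i)$ for $1\leq i\leq h$. Choose $x_{h+1}\in U$, adjacent to $x_h$ if $h\geq1$.

Suppose that we have a path $x_1\cdots x_a$ with $h+1\leq a\leq n-2$ and $x_{h+1},\dots,x_a\in U$. Since $L$ is triangle-free, $x_a$ has at most $\lfloor a/2\rfloor\leq\lfloor n/2\rfloor-1$ neighbors on this path. By the choice of $h$, each of its other neighbors in $\psi(W)$ is the image of one of the $m-n$ leaves outside $P$. As
\[
\left\lfloor\frac n2\right\rfloor-1+(m-n)=m-\left\lceil\frac n2\right\rceil-1<\beta,
\]
the path can be extended by a new vertex $x_{a+1}\in U$. In this way we obtain a path $x_1\cdots x_b$ with $b=\max\{h+1,n-1\}$ and $x_{h+1},\dots,x_b\in U$.

Map $v_i$ to $x_i$ for $i\leq b$. If $h\geq 1$, then $W$ contains all leaves outside $P$, and we keep the images under $\psi$ of those adjacent to $v_1,\dots,v_h$. This defines an embedding of a subtree of $T$. Every remaining vertex of $T$ is a leaf adjacent to one of $v_{h+1},\dots,v_b$, whose images have degree at least $\beta\geq\alpha(T)$ in $L$. By Lemma \ref{greedy} (2), these leaves can be embedded one at a time.
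\end{proof}

\begin{proof}[Proof of Theorem \ref{cat}]
Let $R$ be the prescribed fragment if there is one, and let $R=V(G)$ otherwise. Then $\delta(G[R])\geq\beta$, so $G[R]$ contains a copy of $T$ by Lemma \ref{greedy}. Suppose that no copy of $T$ in $G[R]$ is connectivity keeping. Since $m\leq2\alpha(T)$, we have
\begin{equation}\label{twodelta}
|V(G)|\geq2\delta(G)\geq2k+m.
\end{equation}

Let $\varphi$ be an embedding of $T$ in $G[R]$. Delete the images of the vertices of $T$ from $G$ in the fixed order. Let $y_\varphi$ be the first vertex whose deletion destroys $k$-connectivity, let $D_\varphi$ be the set of vertices deleted before it, and put $H_\varphi=G-D_\varphi$. Then $H_\varphi$ is $k$-connected. By \eqref{twodelta}, $H_\varphi-y_\varphi$ has more than $k$ vertices, so it is disconnected by some set of fewer than $k$ vertices. Thus $H_\varphi$ has a separation $(A,Q,B)$ with $A,B\neq\emptyset$, $|Q|=k$ and $y_\varphi\in Q$. We call such a separation {\it critical} for $\varphi$.

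We call $(\varphi,F)$ a {\it critical pair} if $F$ is a fragment of $H_\varphi$ with $y_\varphi\in N_{H_\varphi}(F)$. If $(A,Q,B)$ is critical for $\varphi$, then $(\varphi,A)$ and $(\varphi,B)$ are critical pairs, because $H_\varphi$ is $k$-connected.

\begin{claim}\label{large}
Let $(\varphi,F)$ be a critical pair and let $H=H_\varphi$. Then $G[F]$ has an edge, $d_H(v)\geq k$ for all $v\in F$, and $d_H(v)+d_H(w)\geq2k+1$ for every edge $vw$ of $G[F]$. Moreover, $|F|\geq k+1$.
\end{claim}
\begin{proof}
By Lemma \ref{greedy} (1), every $v\in F$ has at least $k$ neighbors outside $D_\varphi\cup\{y_\varphi\}$. Only $k-1$ of them can lie in $N_H(F)$, so $v$ has a neighbor in $F$. If $vw$ is an edge of $G[F]$, then $v$ and $w$ have disjoint neighborhoods. Using \eqref{twodelta}, we obtain
\[
|F|+k\geq d_H(v)+d_H(w)\geq2\delta(G)-|D_\varphi|\geq2k+1.\qedhere
\]
\end{proof}

\begin{claim}\label{inside}
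Let $(A,Q,B)$ be critical for $\varphi$. Then $(\varphi,A\cap R)$ or $(\varphi,B\cap R)$ is a critical pair. If $A\subseteq R\cup N_G(R)$, then $(\varphi,A\cap R)$ is a critical pair.
\end{claim}
\begin{proof}
We may assume that $R\neq V(G)$. Put $S_0=N_G(R)$ and $H=H_\varphi$. Each of $G[R]$ and $G[\bar R]$ has an edge, so $|R|,|\bar R|\geq2\delta(G)-k\geq k+m$. Hence both $R\setminus D_\varphi$ and $\bar R$ meet $A\cup B$. By Claim \ref{large}, both $A$ and $B$ meet $R\cup\bar R$. Therefore, after interchanging $A$ and $B$ if necessary, $A\cap R$ and $B\cap\bar R$ are both nonempty. No interchange is needed if $A\cap\bar R=\emptyset$.

The neighborhoods of $A\cap R$ and $B\cap\bar R$ in $H$ are contained in
\[
Q_1=(Q\setminus\bar R)\cup(A\cap S_0)\quad\text{and}\quad Q_2=(Q\setminus R)\cup(B\cap S_0),
\]
respectively. Each of these neighborhoods separates $A\cap R$ from $B\cap\bar R$, so it has at least $k$ vertices. Since $|Q_1|+|Q_2|=|Q|+|S_0|=2k$, it follows that $N_H(A\cap R)=Q_1$ and $|Q_1|=k$. Finally, $y_\varphi\in Q\cap R\subseteq Q_1$.
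\end{proof}

By Claim \ref{inside}, there is a critical pair $(\varphi,F)$ with $F\subseteq R$. Choose one with $|D_\varphi|+|F|$ minimum. Write
\[
D=D_\varphi,\qquad H=H_\varphi,\qquad S=N_H(F),\qquad \bar F=V(H)\setminus(F\cup S),\qquad M=F\cup D.
\]

We check that $S$ is well-linked through $F$. Let $(A,Q,B)$ be a separation of $G[F\cup S]$. If $F\subseteq Q$, then $|Q\cap F|>k$ by Claim \ref{large}. Otherwise we may assume that $A\cap F\neq\emptyset$. The set $(Q\cap F)\cup(S\setminus B)$ separates $A\cap F$ from $\bar F$ in $H$, so it has at least $k$ vertices. This gives $|Q\cap F|\geq|B\cap S|$, as required.

By Claim \ref{large} and Lemma \ref{exchange}, there is a set $Z\subsetneq F$ such that $S$ is well-linked through $Z$ and every vertex of $F\setminus Z$ has at most $k$ neighbors in $Z\cup S$. These vertices have no neighbors in $\bar F$, so each of them has degree at least $\beta$ in $L=G[M\setminus Z]$. The set $D$ is the image under $\varphi$ of a proper initial segment of the ordering. Thus Lemma \ref{rebuild} gives an embedding $\varphi'$ of $T$ in $L$, and hence in $G[R]$.

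Let $(A,Q,B)$ be critical for $\varphi'$, where $|A\cap S|\leq|B\cap S|$. As $D_{\varphi'}\subseteq M\setminus Z$, this separation restricts to a separation of $G[Z\cup S]$. Since $S$ is well-linked through $Z$ and $y_{\varphi'}\in(Q\cap M)\setminus Z$, we have
\begin{equation}\label{key}
|A\cap S|\leq|Q\cap Z|<|Q\cap M|.
\end{equation}

Suppose that $A\cap\bar F\neq\emptyset$. All neighbors of this set in $H$ lie in $\bar F\cup S$, which is disjoint from $M$ and hence from $D_{\varphi'}$. Therefore
\[
N_H(A\cap\bar F)\subseteq(A\cap S)\cup(Q\setminus M).
\]
By \eqref{key}, the set on the right has fewer than $k$ vertices. It separates $A\cap\bar F$ from $F$, contradicting the $k$-connectivity of $H$.

Thus $A\subseteq M\cup S\subseteq R\cup N_G(R)$, and $(\varphi',A\cap R)$ is a critical pair by Claim \ref{inside}. Using \eqref{key} again, we obtain
\[
|D_{\varphi'}|+|A\cap R|\leq|D_{\varphi'}|+|A|\leq|M|-|Q\cap M|+|A\cap S|<|M|=|D|+|F|.
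\]
This contradicts the choice of $(\varphi,F)$ and proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{oneside}]
By Theorem \ref{cat}, it suffices to show that $\beta(T)\leq\max\{|X|,|Y|\}$. This is clear if $T$ is a path. Otherwise, let $Y$ be the class containing the vertices of degree at least three. All leaves outside $P$ then belong to $X$. Hence $Y\subseteq V(P)$ and
\[
|X|\geq(m-n)+\left\lfloor\frac n2\right\rfloor=m-\left\lceil\frac n2\right\rceil.
\]
Choose $v_i\in Y$ of degree at least three and match it to a leaf outside $P$. Match each $v_j\in Y$ with $j<i$ to $v_{j+1}$, and each $v_j\in Y$ with $j>i$ to $v_{j-1}$. This is a matching of size $|Y|$, so $\alpha(T)\leq m-|Y|=|X|$. Therefore $\beta(T)\leq|X|$.
\end{proof}

\end{document}
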